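\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Lehel's conjecture for complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bessy and Thomass\'e proved Lehel's conjecture that every two-coloured complete graph can be partitioned into a red and a blue cycle. Schaudt and Stein asked when this remains true in complete multipartite graphs. Let $G$ be a large complete multipartite graph on $n$ vertices whose two largest classes have sizes $n_1\ge n_2$. For odd $n$, we show that every two-colouring of $G$ has such a partition if and only if $n_1\le (n-5)/2$ and $n_1+n_2<n/2$. For even $n$, we show that the partition always exists if $n_1\le n/2-4$, and that this bound is best possible.

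We also replace the $o(n)$ uncovered vertices in the approximate theorem of Schaudt and Stein by at most $14$ vertices.

\noindent\textbf{keywords:} monochromatic cycle partition, Lehel's conjecture, complete multipartite graph
\end{abstract}

\section{Introduction}
\subsection{State of the art}

In this paper, a \emph{colouring} gives each edge of a graph one of the colours red and blue. The empty set, a single vertex and a single edge count as cycles. A \emph{Lehel partition} is a partition of the vertex set into a red and a blue cycle, and a graph is \emph{Lehel} if each of its colourings has such a partition.

Gerencs\'er and Gy\'arf\'as~\cite{GG} noted that coloured complete graphs split into a red and a blue path, and Lehel conjectured the same for cycles. \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and Allen~\cite{A} confirmed this for large graphs, before Bessy and Thomass\'e settled it.

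\begin{theorem}[Bessy and Thomass\'e~\cite{BT}]
Every complete graph is Lehel.
\end{theorem}

Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} conjectured that $r$ cycles suffice for $r$ colours. This fails for all $r\ge3$~\cite{Pok}, and Li and Wang~\cite{LW} recently showed that the required number is superlinear in $r$.

With two colours, on the other hand, the host graph need not be complete. Following work of Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBGGS} and of DeBiasio and Nelsen~\cite{DN}, Letzter~\cite{Let} proved that large graphs on $n$ vertices with minimum degree at least $3n/4$ are Lehel. For general graphs the fraction $3/4$ cannot be lowered. See~\cite{ABLSS,Arr} for related degree conditions.

\medskip

Balanced complete bipartite graphs are not Lehel. A colouring of a bipartite graph is \emph{split} if its classes can be written as disjoint unions $A\cup B$ and $C\cup D$ so that all $A$--$C$ and $B$--$D$ edges are blue, and all $A$--$D$ and $B$--$C$ edges are red. (We allow empty parts.) Such colourings usually need three cycles. Pokrovskiy~\cite{Pok} showed that all other colourings admit a partition into a red and a blue path, and Stein~\cite{St} replaced one of the paths by a cycle. Benevides, Quintino and Talon~\cite{BQT} showed that four monochromatic cycles always suffice.

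Schaudt and Stein~\cite{SS} studied complete multipartite graphs that are \emph{fair}, meaning that no class holds more than half of the vertices. They found a partition into a red and a blue path whenever there are at least three classes, and a partition into $14$ monochromatic cycles whenever the graph is large. For two cycles they obtained an approximate result. A colouring of $G$ is \emph{$\delta$-close to split} if deleting at most $\delta|E(G)|$ edges leaves a bipartite graph with a split colouring.

\begin{theorem}[Schaudt and Stein~\cite{SS}]\label{thm:SS}
Let $\delta>0$, and let $G$ be a sufficiently large fair complete multipartite graph on $n$ vertices. In every colouring of $G$ that is not $\delta$-close to split, a red and a blue cycle, disjoint from each other, cover all but at most $\delta n$ vertices.
\end{theorem}

They suggested that $\delta n$ might be replaced by a constant. They also asked for conditions that give an exact partition into two monochromatic cycles, and proposed equal class sizes as a candidate.

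\subsection{Our contribution}

We answer these questions for large graphs, with the usual requirement that the two cycles have different colours.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following holds for every complete multipartite graph $G$ on $n\ge n_0$ vertices, with class sizes $n_1\ge n_2\ge\dots$.
\begin{enumerate}[(a)]
\item If $n$ is odd, then $G$ is Lehel if and only if $n_1\le (n-5)/2$ and $n_1+n_2<n/2$.
\item If $n$ is even and $n_1\le n/2-4$, then $G$ is Lehel.
\item If $n$ is even, then $G$ is not Lehel if $n_1\ge n/2-1$, or if $G$ is tripartite and $n_1\ge n/2-3$.
\end{enumerate}
\end{theorem}

Thus, for complete multipartite graphs of even order, the minimum degree threshold for being Lehel is exactly $n/2+4$. This exceeds the threshold for a Hamilton cycle in the uncoloured graph by only four. Theorem~\ref{thm:main} classifies all large complete multipartite graphs of odd order, and all large complete tripartite graphs. The only graphs it leaves undecided have even order, at least four classes, and $n_1\in\{n/2-3,n/2-2\}$. Balogh, Kostochka, Lavrov and Liu~\cite{BKLL} obtained a classification of a similar kind for the existence of one long monochromatic cycle.

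For equal class sizes there is exactly one family of exceptions.

\begin{corollary}\label{cor:balanced}
A large complete multipartite graph with at least three classes, all of size $m$, is Lehel unless it is $K_{m,m,m}$ with $m$ odd.
\end{corollary}

With four or more classes this also follows from~\cite{Let}. The exception persists if the two cycles may have the same colour. Indeed, colour the edges at one class of $K_{m,m,m}$ red and all others blue. Then every monochromatic cycle other than a single vertex is even and has at most $2m$ vertices.

\begin{corollary}\label{cor:constant}
In Theorem~\ref{thm:SS}, the number $\delta n$ of uncovered vertices can be replaced by $14$. If at least eight vertices lie outside the two largest classes, then it can be replaced by $8$, and no condition on the colouring is needed.
\end{corollary}

Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to four lemmas. Section~\ref{sec:reg} treats colourings that are far from two extremal patterns, using a form of \L uczak's connected matching method~\cite{Luc}. The division into extremal and non-extremal colourings, and the use of robust monochromatic components to absorb vertices, follow~\cite{LRS,DN,Let}. Sections~\ref{sec:halved} and~\ref{sec:split} treat the extremal patterns. The constant $4$ comes from Lemma~\ref{lem:hub}, a statement with no largeness assumption, which we prove in Section~\ref{sec:hub}.

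\medskip

One count is used throughout. Let $X$ be a class of $G$, let $W=V(G)\setminus X$, and call $e=|W|-|X|$ the \emph{excess}. The \emph{cost} of a path is its number of edges inside $W$. The cost of a cycle is defined in the same way, except that a cycle consisting of an edge traverses that edge twice, and a single vertex costs $1$ in $W$ and $-1$ in $X$. Since $X$ is independent, we have the following.

\begin{lemma}\label{lem:cost}
The cost of a cycle, or of a path with one end in $X$ and one in $W$, equals its number of vertices in $W$ minus its number of vertices in $X$. In particular, the costs of the two cycles of a Lehel partition add up to $e$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Colourings without a partition}

Let $V_1,V_2,\dots$ be the classes, and measure costs with respect to $X=V_1$. The next three examples prove~(c) and the necessity in~(a).

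\medskip\noindent\emph{Excess at most $3$.}
If $e\le-2$, colour all edges red. Otherwise write $X=A\cup B$ with $|A|,|B|\ge5$, and $W=D\cup\{c_1,c_2\}$. Colour red the edges from $A$ to $D$, from $B$ to $\{c_1,c_2\}$, and from $c_1$ to $D$. Colour blue the edges from $B$ to $D$, from $A$ to $\{c_1,c_2\}$, and from $c_2$ to $D$. Colour the other edges arbitrarily.

In a Lehel partition, the red cycle has at least three vertices in $A$ and the blue cycle has at least three in $B$. A blue cycle of length at least three that meets $A$ lies in $A\cup\{c_1,c_2\}$. So the blue cycle avoids $A$, and likewise the red cycle avoids $B$. Hence $c_1$ lies on the red cycle and $c_2$ on the blue one, each with both neighbours in $W$. The total cost is at least $4$, contradicting Lemma~\ref{lem:cost}.

\medskip\noindent\emph{Three classes and excess $4$ or $6$.}
Fix $c,c'\in V_2$ and $z\in V_3$. Colour the edges from $X$ to $\{c,c',z\}$ blue, and the other edges at $X$ red. Inside $W$, colour $cz$ and all edges at $c'$ red, and the rest blue.

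The red cycle of a Lehel partition is long. It therefore avoids $c$, which has only one red edge, and then also $z$. It costs $2$ if it contains $c'$, and $0$ otherwise. The blue cycle consists of two $c$--$z$ paths. Each of them either has its interior in $X\cup\{c'\}$ and costs $0$, or lies in $W-c'$ and has odd cost at least $3$. If both are of the second kind, then $c'$ is on the red cycle. So the total cost is $0$, $2$, odd, or at least $8$.

\medskip\noindent\emph{Odd order and $n_1+n_2>n/2$.}
By the first example we may assume there are at least three classes. Let $U$ consist of $(n+1)/2$ vertices of $V_1\cup V_2$, among them a vertex $s$, together with one vertex $z\notin V_1\cup V_2$. Let $U'=V(G)\setminus U$, so $|U|=|U'|+3$. Colour $sz$ and the edges between $U-s$ and $U'$ red, and the rest blue.

The vertex $s$ separates $U-s$ from $U'$ in blue. So the red cycle is long, and $s$ is on the blue cycle. The red cycle has equally many vertices in $U-s$ and in $U'$. Hence the blue cycle must be a triangle in $U$ through $s$. Every such triangle uses the red edge $sz$.

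\subsection{Finding the partition}

Suppose the sufficiency in (a) or (b) fails for arbitrarily large $n$, and fix a sequence of counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences without comment. Thus each set that we consider either has size $o(n)$ or is \emph{linear}, that is, of size $\Omega(n)$. Constants such as $c,\eta,\nu$ are positive and independent of $n$.

As in~\cite{SS}, we may merge classes by deleting the edges between them. This puts us in one of two settings.
\begin{enumerate}[(I)]
\item There are boundedly many classes, each of size at most $(1/2-c)n$. If $n$ is odd, then $n_1+n_2<n/2$.
\item A class $X$ has excess $e=o(n)$. If $n$ is odd, then $e\ge5$ and every class in $W$ has at most $(e-1)/2$ vertices. If $n$ is even, then $e\ge8$ and $W$ consists of two classes $Y,Z$, each with at least $e/2+4$ vertices.
\end{enumerate}
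Indeed, if $n_1\le(1/2-c)n$ for some $c\le 1/4$, we merge pairs of classes of size at most $cn/4$ for as long as possible, and obtain~(I). Otherwise take $X=V_1$. For odd $n$ we are then in~(II). For even $n$, if $n_2\ge e/2+4$, take $Y=V_2$ and note that $|W\setminus V_2|\ge e$. If $n_2<e/2+4$, group the classes of $W$ into two parts of nearly equal size.

A colouring is \emph{halved} if $V(G)$ has a partition into two sets of size $n/2+o(n)$ such that, with $o(n^2)$ exceptions, the edges between the sets have one colour and those inside the sets have the other. In~(II), a colouring is \emph{nearly split} if it agrees with a split colouring on all but $o(n^2)$ of the $X$--$W$ edges.

\begin{lemma}\label{lem:I}
In setting (I), there is a Lehel partition or the colouring is halved.
\end{lemma}

\begin{lemma}\label{lem:II}
In setting (II), there is a Lehel partition or the colouring is nearly split. The same holds for balanced complete bipartite graphs with classes $X,W$.
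\end{lemma}

\begin{lemma}\label{lem:halved}
In setting (I), halved colourings have a Lehel partition.
\end{lemma}

\begin{lemma}\label{lem:split}
In setting (II), nearly split colourings have a Lehel partition.
\end{lemma}

These four lemmas prove Theorem~\ref{thm:main}, and Corollary~\ref{cor:balanced} is a special case of it.

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Let $r=n-n_1-n_2$ and $e=n-2n_1\ge0$, and suppose first that $r\ge8$. If $e\ge8$, delete at most one vertex to make $n$ even. If $e<8$, delete $8-e$ vertices of $V_1$; this class then has $n_2+r-8\ge n_2$ vertices and excess $8$. In both cases Theorem~\ref{thm:main}(b) applies.

If $r\le7$, delete the $r$ vertices outside $V_1\cup V_2$ and $n_1-n_2\le r$ vertices of $V_1$. Apply Lemma~\ref{lem:II} to the remaining balanced complete bipartite graph.
\end{proof}

\section{Components of the reduced graph}\label{sec:reg}

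\subsection{Regularity preliminaries}

A pair $(A,B)$ is \emph{$\eps$-regular} if its density differs by less than $\eps$ from the density of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. It is \emph{$(\eps,d)$-super-regular} if, in addition, each vertex is adjacent to at least a $d$-fraction of the other side. We use the following standard consequence of the Blow-up lemma~\cite{KSS}.

\begin{lemma}\label{lem:blowup}
For every $d>0$ there is an $\eps>0$ such that in every large $(\eps,d)$-super-regular pair with sides of equal size, any two vertices on opposite sides are joined by a Hamilton path.
\end{lemma}

Szemer\'edi's regularity lemma~\cite{Sz} gives a partition of $V(G)$ into an exceptional set $V_0$ of size $O(\sqrt\eps n)$ and $t$ \emph{clusters} of equal size $m$. Here $t$ is bounded in terms of $\eps$, and each cluster forms an $\eps$-regular pair, in both colours, with all but $O(\sqrt\eps t)$ of the others. In~(I) we arrange that each cluster lies in a class. In~(II) we arrange that $t/2$ clusters lie in $X$ and $t/2$ in $W$.

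The \emph{reduced graph} $\Gamma$ has the clusters as vertices. Two clusters are joined by a red edge if their pair is regular with red density at least $d$, and similarly for blue. An edge may have both colours. In~(II) we only use pairs between $X$ and $W$. We let $d$ and $\eps$ tend to $0$ slowly along the sequence, so that $\sqrt\eps=o(d)$, Lemma~\ref{lem:blowup} applies with $d/4$ and $100\eps$, and $t^4=o(\eps m)$. In~(II) we also ensure that $e=o(\eps m)$.

Each cluster is adjacent in $\Gamma$ to all but $o(t)$ of the clusters outside its class in~(I), or on the other side in~(II). A set of clusters is \emph{linear} if it has size $\Omega(t)$.

Put $t'=t$ in~(I) and $t'=t/2$ in~(II). A \emph{hole} of a subgraph of $\Gamma$ is a pair of linear sets $S,T$ of clusters with no edge between them and with $|S|+|T|\ge t'-o(t)$. In~(I) the two sets may overlap, and in~(II) they must lie on opposite sides.

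Let $\cR$ be a red and $\cB$ a blue component of $\Gamma$. A vertex of $G$ is \emph{attached} to a part of $\cR$ if it has at least $\eta n$ red neighbours in the clusters of that part, for a constant $\eta$ common to all vertices. Attachment to $\cB$ is defined with blue neighbours.

\begin{lemma}\label{lem:embed}
Let $H$ be the graph on all clusters formed by the edges of $\cR$ and $\cB$, and suppose $H$ has no hole. Then $G$ has a Lehel partition in each of the following cases.
\begin{enumerate}[(a)]
\item We are in (I), and every vertex is attached to $\cR$ or to $\cB$. If $n$ is odd and both components are bipartite, then some vertex is attached to both sides of one of them.
\item We are in (II), or $G$ is balanced complete bipartite, and $\cR\cap\cB$ contains linearly many clusters on each side.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), every vertex is attached to $\cR$ or $\cB$ through clusters on the other side. So in both cases, averaging over a cluster shows that $H$ has minimum degree at least $\eta t/3$. As there is no hole, there is a constant $\nu$ such that
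\begin{equation}\label{eq:expand}
|S|+|T|\le(1-3\nu)t'
\end{equation}
for all non-empty $S,T$ (on opposite sides in (b)) with no edge of $H$ between them. In particular $H$ is connected, and in (a) it is not bipartite.

Give each cluster $U$ a demand $w(U)\in[(1-\nu)\lambda,(1+\nu)\lambda]$, for some $\lambda>0$, with equal totals on the two sides in (b). We claim:
\begin{equation}\label{eq:flow}
\text{some non-negative weights on $E(H)$ sum to $w(U)$ at every $U$.}
\end{equation}
Apply the max-flow min-cut theorem to $H$ in (b), and to its bipartite double cover in (a). It suffices that $w(S)+w(T)$ is at most the total demand of one side for all $S,T$ as in~\eqref{eq:expand}. This holds since $(1+\nu)(1-3\nu)\le1-\nu$.

In particular $H$ has a fractional perfect matching, and hence a half-integral one. Cut each cluster into two halves, keeping the notation. Then $t$ is even, $H$ has a perfect matching $M$, and \eqref{eq:expand} and~\eqref{eq:flow} still hold.

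In (b), choose $\lfloor e/2\rfloor$ vertices of $W$ that are attached to $\cR$ or $\cB$ through clusters in $W$, and call them \emph{flipped}. For odd $n$ any vertices will do. For even $n$, one of $Y,Z$ has a linear part in the clusters of $\cR\cap\cB$, and we choose from the other. For odd $n$ we also take a cluster of $\cR\cap\cB$ in $W$, and in it an edge $ww'$ whose ends are typical towards one red and one blue neighbouring cluster. Such an edge exists because the classes in $W$ have size $o(m)$.

Move these special vertices, and the vertex provided in (a), to $V_0$. Move $O(\eps m)$ further vertices from each cluster to $V_0$, so that the clusters again have equal size $m$ and the pairs of $M$ are super-regular.

\medskip\noindent\emph{Two closed walks.}
In each of $\cR,\cB$ take a closed walk traversing every edge twice. Assign each $v\in V_0$ to a cluster $U$ of a component it is attached to, such that $v$ has at least $dm$ neighbours of that colour in $U$. In (b), choose $U$ on the side opposite to $v$, unless $v$ is flipped, in which case choose $U$ in $W$. Each vertex has linearly many choices, so we can ensure that each cluster receives $O(\sqrt\eps m)$ vertices. Insert the detour $UvU$ into the corresponding walk.

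For odd $n$ we make one modification. In (a), we either insert an odd closed walk of $\cR$ or $\cB$, or we lead the special vertex from one side of its component to the other and return inside the component. In (b), we insert $w,w'$ together as a detour $Uww'U$ in the colour of $ww'$. Finally, we add detours $UU'U$ along edges, so that at least four cluster visits separate any two of the inserted vertices or pairs.

In (a) the total length of the walks has the parity of $n$, and in (b) their total cost is $e$. Let $\ell(U)=O(\sqrt\eps m)$ count the visits to $U$. In (a), $\sum_U\ell(U)\equiv n-|V_0|=tm\equiv0\pmod 2$. In (b), the count behind Lemma~\ref{lem:cost} shows that $\ell$ has the same total on both sides.

Choose an integer $\lambda=\Theta(\sqrt\eps m)$ with $\ell(U)\le\nu\lambda/2$ for all $U$. The demands $\lambda-\ell(U)$ can be met by non-negative \emph{integer} weights. In (b) this follows from~\eqref{eq:flow} and the integrality of flows. In (a), reserve weight $t^3$ on each edge, apply~\eqref{eq:flow} to the remaining demands, and round down. The error has even sum, and is at most $t$ at each cluster. As $H$ is connected and not bipartite, we can correct it along a spanning tree and one odd cycle, changing each weight by less than $t^3$. Add one detour $UU'U$ for each unit of weight on $UU'$. Now every cluster is visited exactly $\lambda$ times.

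\medskip\noindent\emph{Embedding.}
Since $\lambda=o(dm)$, the usual greedy embedding in regular pairs turns the walks into disjoint monochromatic cycles. (First choose two neighbours for each inserted vertex or pair, typical towards the next cluster of the walk, and then join these along the walk.) Every pair of $M$ contains an edge of the cycle of its colour. The ends of this edge and the $m-\lambda$ unused vertices on each side form a super-regular pair. Replacing each of these edges by a Hamilton path from Lemma~\ref{lem:blowup} gives a Lehel partition.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:I}}

We identify each class with its set of clusters. Linearly many clusters lie outside any two classes. For linear sets $S,T$ of clusters, we have:
\begin{enumerate}[(F1)]
\item If $\Gamma$ has no $S$--$T$ edge, then $S\cup T$ lies in one class.
\item If $S$ lies in a class that $T$ avoids, and one colour is missing between $S$ and $T$, then $S\cup T$ lies in one component of the other colour.
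\end{enumerate}
A \emph{red separation} is a pair of disjoint linear sets that contain all but $o(t)$ clusters and have no red edge between them. Blue separations are defined alike.

Suppose first that there are a red separation $(P,Q)$ and a blue separation $(P',Q')$. No edge joins $P\cap P'$ to $Q\cap Q'$, or $P\cap Q'$ to $Q\cap P'$. By (F1), these four sets are not all linear, so we may assume $|Q\cap Q'|=o(t)$. Then $P\cap Q'$ and $Q\cap P'$ are linear and lie in one class $V_i$. The set $O=(P\cap P')\setminus V_i$ contains almost all clusters outside $V_i$. By (F2), a red component $\cR$ contains $O\cup(P\cap Q')$ and a blue component $\cB$ contains $O\cup(Q\cap P')$.

Every vertex is attached, since it is adjacent to a linear part of $\bigcup O$. The graph $H$ contains every edge of $\Gamma$ that meets $O$, so by (F1) it has no hole. Moreover, an edge inside $O$ forms a monochromatic triangle with a cluster of $P\cap Q'$ or of $Q\cap P'$. So Lemma~\ref{lem:embed}(a) applies.

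\medskip

We may therefore assume there is no red separation. Then some red component $\cR$ contains all but $o(t)$ clusters.

If $G$ has only $o(n^2)$ blue edges, then $o(n)$ vertices have red degree below $cn/2$. Any two of them have at least $cn$ common blue neighbours, so a blue cycle of length $o(n)$ covers them. In the remaining red graph, all degrees are linear and all but $o(n)$ exceed $n/2$. This graph is Hamiltonian by P\'osa's theorem~\cite{Pos}, which states that degrees $d_1\le\dots\le d_N$ with $d_i>i$ for all $i<N/2$ force a Hamilton cycle. So assume that $\Gamma$ has $\Omega(t^2)$ blue edges.

Call $(I,M)$ \emph{tight} if $I\subseteq M$, $I$ is linear, there is no red $I$--$M$ edge, and $|I|+|M|\ge t-o(t)$. Then $|M|\ge t/2-o(t)$. Say $I$ is \emph{spread} if it has linear parts in two classes. By (F2), $M$ then lies in one blue component. If $I$ is not spread, we discard $o(t)$ clusters so that $I$ lies in a class $V_i$, and then $I\cup(M\setminus V_i)$ lies in one blue component. In both cases we call this the component of the pair. It has $\Omega(t^2)$ edges between $I$ and $M$.

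Let $\cB$ be the component of a tight pair if there is one, and otherwise any blue component with $\Omega(t^2)$ edges. Since $\cB$ has linear parts in two classes, every vertex of small red degree is attached to $\cB$. All other vertices are attached to $\cR$.

\begin{claim}
If $H$ has a hole, then the colouring is halved.
\end{claim}

\begin{proof}
Let $(S,T)$ be a hole, where we may assume $S,T\subseteq\cR$. As there is no red separation, $S\cap T$ is linear. So $(S\cap T,S\cup T)$ is tight, and its component is not $\cB$. We thus have tight pairs $(I,M)$ and $(J,N)$ with different components. Note that
\begin{equation}\label{eq:sum}
|I|+|M|+|J|+|N|\ge2t-o(t).
\end{equation}

If $I$ and $J$ are both spread, then $M\cap N=\emptyset$. So $I,M,J,N$ all have size $t/2+o(t)$. There is no red edge inside $I$ or $J$, and no blue edge between them. Hence the colouring is halved.

If $I\subseteq V_i$ and $J\subseteq V_j$ with $i\ne j$, then $M$ avoids $J$ and $N$ avoids $I$. By~\eqref{eq:sum}, almost all clusters outside $V_i\cup V_j$ lie in $M\cap N$. They then belong to both components, which is impossible.

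By symmetry, the remaining case is that $J\subseteq V_j$, and $I$ is spread or lies in $V_j$. Then $M\cap N\subseteq V_j$. Let $v$ be the number of clusters in $V_j$. If $I\subseteq V_j$, then $|I|+|J|\le v$ and $|M\cap N|\le v$. If $I$ is spread, then $M$ avoids $J$, so $|M\cap N|+|J|\le v$. Also $I\setminus V_j$ avoids $N$, so $|I\setminus V_j|\le|J|+o(t)$ and therefore $|I|\le v+o(t)$. Either way, the left side of~\eqref{eq:sum} is at most $t+2v+o(t)$, contradicting~(I).
\end{proof}

Assume now that $H$ has no hole. Lemma~\ref{lem:embed}(a) applies unless $n$ is odd and both $\cR$ and $\cB$ are bipartite. In that case let $I,J$ be the sides of $\cR$, with $|I|\ge|J|$. The pair $(I,I)$ is tight, $I$ is spread, and $H$ has no hole, so $I\subseteq\cB$. The sides of $\cB$ divide $I$ into two independent sets of $\Gamma$. By (F1) and $n_1+n_2<n/2$, we get $|I|\le t/2+o(t)$. So the same argument applies to $J$.

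We obtain four independent sets that cover almost all clusters. Since $n_1+n_2<n/2$, they are linear and lie in four different classes, and $G$ has a vertex $z$ in a fifth class. If $z$ is not attached to both sides of $\cR$, then it is blue to most of $\bigcup I$ or most of $\bigcup J$. It is then attached to both sides of $\cB$. So Lemma~\ref{lem:embed}(a) applies here too. \qed

\subsection{Proof of Lemma~\ref{lem:II}}

If one colour is missing between two linear sets on opposite sides, then their union lies in one component of the other colour. We show that the colouring is nearly split or Lemma~\ref{lem:embed}(b) applies.

Suppose some component, say a red component $\cR$, contains almost all clusters. If $\Gamma$ has $o(t^2)$ blue edges, the colouring is nearly split. Otherwise, if $\cR$ has a hole $(S,T)$, let $\cB$ be the blue component containing it. If $\cR$ has no hole, let $\cB$ be any blue component with $\Omega(t^2)$ edges. Should $H$ have a hole $(S',T')$, which we may take inside $\cR$, then it lies in a blue component other than $\cB$. In that case $S,S',T,T'$ are disjoint and cover almost all clusters, and there are no blue $S$--$T'$ or $S'$--$T$ edges. So the colouring is nearly split.

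Now suppose no component contains almost all clusters. Divide the clusters into two linear sets with no red edge between them. If both sets are linear on both sides, we obtain two blue components, which must be distinct, and the colouring is nearly split. Otherwise, a blue component $\cB$ contains almost all of one side. The linearly many clusters of the other side outside $\cB$ then give a red component $\cR$ that also contains almost all of the first side. Hence $H$ has no hole. Either $\cR\cap\cB$ is linear on the second side as well, or the colouring is nearly split. \qed

\section{Proof of Lemma~\ref{lem:halved}}\label{sec:halved}

In this section $X,Y$ denote the two halves, with mostly red edges between them. Discard $o(n)$ vertices to obtain $X_0\subseteq X$ and $Y_0\subseteq Y$ in which each vertex meets only $o(n)$ edges of the wrong colour. We may assume that each non-empty intersection of a class with $X_0$ or $Y_0$ is linear, and we call these intersections \emph{cells}. By (I), each half has at least two cells.

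Let $\eta n$ be much smaller than every cell. A vertex is \emph{red to $X$} if it has at least $\eta n$ red neighbours in $X_0$, and similarly for $Y$. A vertex that is not red to $X$ is blue to all but $\eta n$ vertices of each cell of $X_0$ outside its class.

\begin{claim}\label{clm:ham}
Let $X',Y'$ be disjoint sets of equal size $N$ that differ from $X,Y$ in $o(n)$ vertices. Suppose the vertices of $X'$ are red to $Y$ and those of $Y'$ are red to $X$, except possibly for one vertex that has at least two red neighbours in the opposite set. Then $X'\cup Y'$ is spanned by a red cycle.
\end{claim}

\begin{proof}
We use the bipartite closure of Bondy and Chv\'atal~\cite{BC}: joining two vertices on opposite sides with degree sum at least $N+1$ does not affect Hamiltonicity. Vertices of $X_0$ and $Y_0$ in the same class have red degree sum at least $n-n_1-o(n)>N$. After joining these pairs, all vertices of $X_0\cup Y_0$ have degree $N-o(n)$. We can then join all pairs not involving the exceptional vertex, and finally the remaining pairs.
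\end{proof}

Let $S$ be the set of vertices that are red to neither half, so $|S|=o(n)$. Partition the other vertices into $X'\supseteq X_0$ and $Y'\supseteq Y_0$, with $X'$ red to $Y$ and $Y'$ red to $X$. By Claim~\ref{clm:ham}, it suffices to find a blue cycle of length $o(n)$ that covers $S$ and leaves equally many vertices of $X'$ and $Y'$. A blue path through cells can be lengthened by any even number $o(n)$ of vertices in the same half.

\medskip\noindent\emph{Case $|S|\ge2$.}
Fix $s,s'\in S$ and build two short blue $s$--$s'$ paths. One runs through $Y_0$. The other runs through $X_0$ and visits each further vertex of $S$ between two vertices of the same cell. If the resulting cycle has the parity of $n$, we can balance $X'$ and $Y'$ by lengthening one path.

If $s$ or $s'$ is adjacent to two cells of one half, we can change the parity by inserting a vertex of a suitable cell next to it. Otherwise each half has exactly two cells, and each of $s,s'$ shares its class with a cell in each half. As two classes cannot contain all cells, $s$ and $s'$ lie in the same class. So the cells lie in three classes, and $n$ is even by~(I). Both paths then have even length, as required.

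\medskip\noindent\emph{Case $|S|\le1$.}
Choose $X',Y'$ with $\bigl||X'|-|Y'|\bigr|$ minimal, say $|X'|\ge|Y'|$. We look for a blue cycle in $X'\cup S$ that covers $S$ and has $\ell=|X'|-|Y'|+|S|$ vertices. This is immediate if $\ell$ is even or $\ell=1$. So let $\ell\ge3$ be odd.

By minimality, no vertex of $X'$ is red to $X$. Also $n$ is odd, and
\[
|X'\cup S|=(n+\ell)/2\ge n_1+n_2+2.
\]
Hence at least two vertices of $X'\cup S$ are adjacent to two cells of $X_0$. Each such vertex lies in a blue triangle with vertices of these cells, which we can lengthen. We are done unless $S=\{s\}$ and $s$ is adjacent to only one cell $U$ of $X_0$.

Let $U'$ be the other cell, and let $z,z'\in X'$ be adjacent to both cells. For $\ell\ge5$, lengthen a blue $5$-cycle passing through $s,U,z,U',U$ in this order. For $\ell=3$, if $sz$ or $sz'$ is blue, complete it to a blue triangle through $U$. If both are red, add $s$ to $Y'$, take a single vertex of $X_0-z-z'$ as the blue cycle, and apply Claim~\ref{clm:ham}. \qed

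\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}

We return to the notation of~(II). Call a pair of disjoint linear sets a \emph{red block} if each of its vertices is red to all but $o(n)$ vertices of the opposite set, and define \emph{blue blocks} alike. Any $o(n)$ disjoint paths of the block's colour that meet the block only in their ends can be joined greedily through the block. By Lemma~\ref{lem:blowup}, any two linear subsets of equal size, one from each side, can be inserted into a path or cycle in place of an edge of the block.

\subsection{Four linear parts}

Suppose all four parts of the split colouring are linear. After discarding $o(n)$ vertices, we have $A,B\subseteq X$ and $C,D\subseteq W$, with red blocks $AD,BC$ and blue blocks $AC,BD$. Fix a small constant $\eta$. A \emph{bridge} is a monochromatic path joining the two blocks of its colour.

To \emph{flip} a vertex of $W$ means to remove it from these sets and to give it two neighbours in $C\cup D$ on its cycle. This costs $2$. We first find two disjoint bridges of the same colour, say red, with even total cost, and a supply of vertices to flip.

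Suppose $n$ is even and one of $Y,Z$, say $Z$, has size $o(n)$. Take $C,D\subseteq Y$. Each $z\in Z$ has a majority colour towards each of $A,B,C,D$. If the sets with red majority all lie in one red block, then both sets of the other red block have blue majority. So $z$ is always the middle vertex of many bridges of length two. Among any five vertices of $Z$, two give bridges of the same colour and with costs of the same parity. Their total cost is at most $4$, and any other vertices of $Z$ may be flipped.

In all other cases there are $\Omega(n^2)$ edges between $C$ and $D$, and we may assume that $\Omega(n^2)$ of them are red. Two disjoint red ones are bridges of total cost $2$. We flip vertices of $D$ that have at least $\eta n$ red neighbours in $C$.

\medskip\noindent\emph{Even $n$.}
Flip enough vertices to bring the cost to $e$. Consider the vertices outside the four sets and the bridges. Those that lie in $X$ or are flipped are \emph{left} vertices and need neighbours in $C\cup D$. The others are \emph{right} vertices and need neighbours in $A\cup B$.

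If such a vertex has $\eta n$ red neighbours in one of its two sets, place it on a red path between two of them. Otherwise call it \emph{stubborn}. A stubborn vertex is blue to all but $\eta n+o(n)$ vertices of each of its two sets, so it is the middle of many blue bridges. Join the red paths and the red bridges into a red cycle of length $o(n)$ that uses an edge of each red block.

If at least two vertices are stubborn, two of them serve as bridges for a blue cycle of length $o(n)$. We let this cycle cover all stubborn vertices and use an edge of each blue block. By Lemma~\ref{lem:cost}, $A\cup B$ and $C\cup D$ have equally many unused vertices. Distribute them among the four blocks in balanced linear portions, and insert them.

Otherwise there are $s\le1$ stubborn vertices, and by symmetry we may assume that none is right. The numbers $a,b,c,d$ of unused vertices in $A,B,C,D$ satisfy $a+b+s=c+d$. We choose a blue cycle through the stubborn vertex, if there is one. If $a\ge d$, it takes $a-d$ vertices of $A$ and $a-d+s$ of $C$. If $a<d$, it takes $d-a$ vertices of $D$ and $d-a-s$ of $B$. Both red blocks are then balanced and linear, and we insert them into the red cycle.

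\medskip\noindent\emph{Odd $n$.}
If $C$ or $D$ spans a red edge, use it in the red cycle at cost $1$, and proceed as before. So assume all edges inside $C$ and inside $D$ are blue. Make $(e-3)/2\ge1$ flips, bringing the cost to $e-1$. If at least two vertices are stubborn, add an edge inside $C$ to the blue cycle and finish as before.

Otherwise, if a right vertex is stubborn, choose it as one of the flipped vertices. So we have $s\le1$ stubborn vertices, all left, and $a+b+s+1=c+d$. If $a\ge d$, the blue cycle takes the stubborn vertex (if any), $a-d$ vertices of $A$, and $a-d+s+1$ of $C$. If $d-a\ge s+1$, it takes instead $d-a$ vertices of $D$ and $d-a-s-1$ of $B$. These cycles exist: each is a single vertex or uses one edge inside $C$ or $D$.

In the last case, $s=1$, $d=a+1$ and $c=b+1$. Take the stubborn vertex as the blue cycle and flip one more vertex of $D$. This adds one vertex of $D$, one of $B$ and two of $C$ to the red cycle, which again balances both red blocks.

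\subsection{Reduction to two hubs}\label{sec:reduction}

Now suppose one of the four parts has size $o(n)$. Take the larger part on each side and discard $o(n)$ vertices. We may assume this gives a red block $A\subseteq X$, $D\subseteq W$. Since $|A|+|D|\ge3n/4-o(n)$, we have
\begin{equation}\label{eq:room}
|X\setminus A|\le|D|-n/4+o(n),\qquad |W\setminus D|\le|A|-n/4+o(n).
\end{equation}
There are only $o(n^2)$ red edges from $X\setminus A$ to $D$ and from $W\setminus D$ to $A$.

If $n$ is even, assume $|D\cap Y|\ge|D|/2$, and remove $o(n)$ vertices from $D$ so that $|Z\setminus D|\ge e/2+4$. If $n$ is odd, remove at most $2e$ vertices from $D$. We do this so that either the removed vertices contain a red matching with $e$ edges, or $D$ no longer spans a red edge.

We represent $A$ and $D$ by two \emph{hubs} $x$ and $y$, regarded as lying in $X$ and $W$ respectively. Join $x$ to $W\setminus D$. Join $y$ to $X\setminus A$, and also to $Z\setminus D$ if $n$ is even, or to $W\setminus D$ if $n$ is odd. An edge $vx$ is red if $v$ has at least $n/100$ red neighbours in $A$, and blue otherwise. Edges $vy$ are coloured in the same way using $D$, except that we use $D\cap Y$ for $v\in Z$.

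A \emph{string} is a monochromatic walk from a hub to a hub whose inner vertices are distinct non-hubs. To \emph{put $v$ at} a hub $h$ means to use the string $hvh$. A \emph{cover} of a set of non-hubs consists of red strings and one blue closed walk, in which each vertex of the set occurs exactly once. The hubs may occur any number of times. The blue walk may be empty or a single vertex, and blue strings from a hub to itself are spliced into it at that hub. Costs are defined as before. A blue string from $x$ to $y$ is a \emph{link}.

\begin{claim}\label{clm:realise}
If $V(G)\setminus(A\cup D)$ has a cover of cost $e$, then $G$ has a Lehel partition.
\end{claim}

\begin{proof}
Only $o(n)$ vertices are red to $x$, and only $o(n)$ vertices of $X$ are red to $y$. The cover uses $o(n)$ edges between $y$ and $W$. So all but $o(n)$ hub visits are blue visits to $x$, or blue visits to $y$ between two vertices of $X$.

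First replace the $o(n)$ other visits by distinct suitable vertices of $A$ and $D$. For each remaining visit, all but $n/50$ vertices of $A$, or of $D$, are suitable. By~\eqref{eq:room} we can choose them greedily and leave $n/4-o(n)$ vertices unused in each set.

We now have a blue cycle and $o(n)$ red paths with ends in the block. Join the red paths into one path from $A$ to $D$. By Lemma~\ref{lem:cost}, $A$ and $D$ have equally many unused vertices. Lemma~\ref{lem:blowup} closes the red path through all of them.
\end{proof}

Let $B$ be the set of vertices of $X\setminus A$ that are blue to $y$. Put the other vertices of $X\setminus A$ at $y$, in red and at no cost. For even $n$, let $C$ be the set of vertices of $Y\setminus D$ that are blue to $x$, and put the rest of $Y\setminus D$ at $x$. The next lemma, applied to $B$, $C$, $Z\setminus D$ and $f=e/2$, then finishes the even case.

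\begin{lemma}\label{lem:hub}
Colour the complete tripartite graph with classes $B\cup\{x\}$, $C\cup\{y\}$ and $Z$, minus the edge $xy$, so that all edges from $x$ to $C$ and from $y$ to $B$ are blue. Let $f$ be an integer with $4\le f\le|Z|-4$. Then $B\cup C\cup Z$ has a cover of cost $2f$, where the cost counts the traversed edges between $Z$ and $C\cup\{y\}$.
\end{lemma}

\subsection{Covers for odd $n$}

Let $C$ be the set of vertices of $W\setminus D$ that are blue to $x$, and put the rest of $W\setminus D$ at $x$. Write $e=2u+1$. Then $u\ge2$, and any $u+1$ vertices of $W$ span an edge.

Call a cover of $B\cup C$ \emph{cheap} if it costs at most $e$ and its blue walk is empty or visits $y$. A cheap cover suffices. Indeed, if we reserved a red matching, its edges give strings from $x$ to $x$ of cost $1$ each. Otherwise $D$ is blue and nearly complete. In Claim~\ref{clm:realise} we can then replace a visit to $y$ by a blue path in $D$, or an empty walk by a blue cycle in $D$, of exactly the missing cost.

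If $C=\emptyset$, put $B$ at $y$. If there are two links of the forms $xcy$ or $xcby$ with disjoint interiors, put the rest of $B$ at $y$ and the rest of $C$ at $x$. Both covers are cheap. Otherwise, by K\H onig's theorem, one vertex $q\in B\cup C$ meets all such links. So $C_0=C-q$ is red to $y$ and to all of $B_0=B-q$.

Let $g=|C_0|-|B_0|$. For $1\le j\le g$, we can cover $B_0$ and any $|B_0|+j$ vertices of $C_0$ by $j$ red strings from $y$ to $y$, each of cost $2$. If $j\ge2$, two prescribed vertices can be placed at the ends of different strings. If these two are joined by a red edge, \emph{splicing} the strings along it lowers the cost by $1$. If $g\le0$, at most one such string covers $C_0$. Unless we say otherwise, uncovered vertices of $C$ are put at $x$.

\medskip\noindent\emph{Case $q\in C$.}
If $g\le u-1$, cover $C_0$ by at most $u-1$ strings, and put $q$ and the rest of $B$ at $y$. This is cheap. If $g=u$, use $u$ strings and the blue singleton $q$.

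If $g\ge u+1$, then $C_0$ spans an edge. If it spans a red one, use $u+1$ strings and splice two of them. Otherwise use $u$ strings, which leave $q$ and any $g-u$ chosen vertices of $C_0$. If these can be chosen to span a blue edge $cc'$, the string $xcc'x$ brings the cost to $e$.

This fails only if $g=u+1$ and all edges from $q$ to $C_0$ are red. As $|C|\ge u+2$, there are at least two such edges. Join two of the $u$ strings through $q$, which does not change the cost, and take the last vertex of $C_0$ as a blue singleton.

\medskip\noindent\emph{Case $q\in B$.}
If $g\le u$, there is a cheap cover as above. If $g=u+1$, use $u+1$ strings and the blue singleton $q$, which costs $-1$. So let $g\ge u+2$.

Suppose $q$ has two red neighbours $c,c'\in C$, and use the string $ycqc'y$. If $g=u+2$, add $u-1$ strings and a blue singleton in $C$. If $g>u+2$, the rest of $C$ spans an edge. If it is red, add $u$ strings and splice two of them along it. If it is blue, add $u-1$ strings that avoid it and use it in the blue walk.

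Finally, suppose $q$ has at most one red neighbour in $C$. Its blue neighbours span an edge $cc'$, and we cover its red neighbour, if there is one, by the red strings. If $cc'$ is red, use $u+1\ge3$ strings and splice two along $cc'$. At least one vertex of $C$ remains, and we cover $q$ by a blue edge or by a string $xc_1qc_2x$. If $cc'$ is blue, use $u$ strings that avoid $c$ and $c'$. Cover $q$ by the blue triangle $cc'q$ if no other vertex remains, and by a string $xcc'qc''x$ otherwise. In each case the cost is $e$. This proves Lemma~\ref{lem:split}, given Lemma~\ref{lem:hub}.

\section{Proof of Lemma~\ref{lem:hub}}\label{sec:hub}

In this section the blue walk is never a single vertex. Exchanging $(B,x)$ with $(C,y)$ therefore replaces $f$ by $|Z|-f$, and we use this symmetry. Call $\sigma=\min\{f,|Z|-f\}$ the \emph{slack}. Divide $Z$ into four sets according to the colours of the edges to the hubs:
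\[
\begin{array}{c|cccc}
 & F & P & Q & T\\ \hline
x & \text{red} & \text{red} & \text{blue} & \text{blue}\\
y & \text{red} & \text{blue} & \text{red} & \text{blue}
\end{array}
\]
Putting a vertex of $Z$ at $y$ costs $2$, and putting it at $x$ costs $0$. Suppose there is no cover of cost $2f$.

\begin{claim}\label{clm:links}
There are no two links which, possibly together with one red string or one blue string from a hub to itself, have disjoint interiors, have even total cost at most $8$, and use at most four vertices of $Z$.
\end{claim}

\begin{proof}
Otherwise the blue walk visits both hubs. Put the rest of $B$ at $y$ and the rest of $C$ at $x$. At least $f$ vertices of $Z$ remain, and we divide them between the hubs to reach cost $2f$.
\end{proof}

In particular $|T|\le1$. Let $L$ be the bipartite graph of blue $B$--$C$, $P$--$C$ and $B$--$Q$ edges. Each edge of $L$ gives a link of even cost, so $L$ is empty or a star.

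We shall also consider smaller instances, obtained by deleting vertices and changing $f$. Call an instance \emph{clean} if $T$ and $L$ are empty and every vertex of $F$ is red to all of $B$ or to all of $C$. In a clean instance we can partition $Z$ into $P^*\supseteq P$ and $Q^*\supseteq Q$, where $P^*$ is red to $C\cup\{x\}$ and $Q^*$ is red to $B\cup\{y\}$. For such a partition, set
\[
g=f+|B|-|C|-|Q^*|.
\]

\begin{claim}\label{clm:clean}
A clean instance with slack at least $1$ has a cover of cost $2f$ whose blue walk consists only of vertices put at $y$ if $g>0$, consists only of vertices put at $x$ if $g<0$, and is empty if $g=0$.
\end{claim}

\begin{proof}
The symmetry changes the sign of $g$, so we may assume $k=f-|Q^*|\ge0$. Then $|P^*|\ge k+1$ and $g=k+|B|-|C|$. Unless stated otherwise, put $Q^*$ at $y$ and $P^*$ at $x$, in red.

If $C=\emptyset$, put $B$ and $k$ vertices of $P^*$ at $y$. If $k=0$ and $B=\emptyset$, put $C$ at $x$.

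If $k\ge1$ and $C\ne\emptyset$, let $B'$ consist of $B$ and $k-1$ vertices of $P^*$, and choose two further vertices $p,p'\in P^*$. Take a longest red string $xp\dots p'x$ whose middle part alternates between $C$ and $B'$, beginning and ending in $C$. It leaves $g$ vertices of $B'$, which we put at $y$, or $-g$ vertices of $C$, which we put at $x$.

If $k=0$ and $B,C\ne\emptyset$, choose $p\in P^*$ and $w\in Q^*$. Take a longest red string $xp\dots wy$ whose middle part alternates between $C$ and $B$, beginning in $C$ and ending in $B$. Treat the remaining $|g|$ vertices as before. In all cases the cost is $2f$.
\end{proof}

\begin{claim}\label{clm:T}
An instance that is clean after deleting $T$, and has slack at least $1+|T|$, has a cover of cost $2f$.
\end{claim}

\begin{proof}
We may assume $|T|=1$. Compute $g$ without $T$. If $g\le0$, put $T$ at $x$ and apply Claim~\ref{clm:clean}. If $g\ge1$, put $T$ at $y$ and apply Claim~\ref{clm:clean} with $f-1$, which lowers $g$ by one.
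\end{proof}

\medskip\noindent\emph{Isolating one vertex.}
A vertex $z\in F$ gives a red string $xzy$ of cost $1$, which can correct the parity in Claim~\ref{clm:links}.

Suppose $|F|\ge3$. Consider the links given by $L$, the links $xzy$ with $z\in T$, and the links $xczby$ with $c\in C$, $z\in F$, $b\in B$. By Claim~\ref{clm:links}, no two have disjoint interiors. Their interiors are exactly the directed paths from $C\cup Q\cup T$ to $B\cup P\cup T$, when we direct blue edges from $C$ to $B\cup P\cup F$ and from $Q\cup F$ to $B$. By Menger's theorem, one vertex $q$ meets them all. Deleting $q$ leaves a clean instance.

If $|F|\in\{1,2\}$, put one vertex of $F$ at $x$ and the other, if any, at $y$. This leaves an instance with $F=\emptyset$ and slack at least $3$. If $T\ne\emptyset$, then $L$ is empty by Claim~\ref{clm:links}, and Claim~\ref{clm:T} applies. So we may assume $T=\emptyset$ here. Whenever $F=\emptyset$, let $q$ be a vertex meeting all edges of $L$.

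If $q\in T$, Claim~\ref{clm:T} applies. If $q\in Z\setminus T$, put $q$ at a hub to which it is red, and apply Claim~\ref{clm:T} to the rest. So by symmetry we may assume that $q=c\in C$. Deleting $c$ and $T$ leaves a clean instance, and we are in one of three situations:
\begin{enumerate}[(i)]
\item $F=\emptyset$, $|T|=1$ and $\sigma\ge4$, and the instance is the original one;
\item $F=T=\emptyset$ and $\sigma\ge3$;
\item $|F|\ge3$, $T=\emptyset$ and $\sigma\ge4$.
\end{enumerate}
Next we note that
\begin{equation}\label{eq:nostring}
\text{no red string through $c$ has even cost, avoids $T$ and meets $Z$ in two vertices.}
\end{equation}
Removing such a string would lower the slack by at most two, and Claim~\ref{clm:T} would apply. In particular, $c$ has at most one red neighbour in $P\cup F$ and at most one in $Q\cup F$.

Let $C'=C-c$. Define $P^*,Q^*$ and $g=f+|B|-|C'|-|Q^*|$ in the clean instance without $c$ and $T$, taking $Q^*$ as large as possible. If $g\le0$, apply Claim~\ref{clm:clean} and put $c$ and $T$ at $x$. So $g\ge1$.

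\begin{claim}\label{clm:oneblue}
The vertex $c$ has at most one blue neighbour in $B\cup P$.
\end{claim}

\begin{proof}
Suppose $v,v'$ are two such neighbours. Deleting a vertex of $B$ lowers $g$ by one, and so does deleting a vertex of $P$ while lowering $f$ by one. If $g\ge2+|T|$, use the blue string $yvcv'y$, put $T$ at $y$, and apply Claim~\ref{clm:clean} to the rest. If $g=1$ and $T=\emptyset$, take the edge $cv$ as the blue walk and apply Claim~\ref{clm:clean} with $g=0$. So we are in situation~(i), with $T=\{z_0\}$ and $g\in\{1,2\}$.

The links $xz_0y$ and $xcvy$ have odd total cost. A blue edge $wc$ with $w\in Q$ would let us replace the second by $xwcvy$. A blue edge $wc_1$ with $w\in Q$ and $c_1\in C'$ would give a string $xwc_1x$ of cost $1$. Both contradict Claim~\ref{clm:links}, so $Q$ is red to $C$. Hence $|Q|\le1$ and $|P|\ge|Z|-2\ge6$, and we may take $v,v'\in P$. Moreover,
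\[
|C'|=f+|B|-|Q|-g\ge1 .
\]

Fix $c_1\in C'$ and distinct $p,p'\in P-v$. If $w\in Q$, then $xpc_1wy$ is a red string of cost $3$. If $b\in B$, then either $ypby$ is a blue string of cost $1$, or $xpbc_1p'x$ is a red string of cost $1$. Each of these, added to our two links, contradicts Claim~\ref{clm:links}. So $Q=B=\emptyset$ and $|C'|=f-g\ge2$.

If $z_0$ had a blue neighbour $c_2\in C'$, the links $xc_2z_0y$ and $xcvy$ would contradict Claim~\ref{clm:links}. So $z_0$ is red to $C'$. Take a red string from $x$ to $x$ that alternates between $P\cup\{z_0\}$ and $C'$, covers $C'$, has $z_0$ between two vertices of $C'$, and avoids $v$ and $v'$. It costs $2|C'|$ and uses $|C'|\le|P|-2$ vertices of $P$. As the blue walk, take the edge $cv$ if $g=1$ and $yvcv'y$ if $g=2$. Put the rest of $P$ at $x$. The total cost is $2|C'|+2g=2f$, a contradiction.
\end{proof}

Let $F_0$ be the set of vertices of $F$ that are blue to $c$ and have a blue neighbour in $B$. Then $F_0\subseteq P^*$. By the choice of $Q^*$, every vertex of $P_1=P^*\setminus F_0$ lies in $P$ or is red to $c$. Let $\rho$ be the number of red neighbours of $c$ in $B$. By \eqref{eq:nostring} and Claim~\ref{clm:oneblue}, we have $|P_1|\le2$ and $|B|+|P_1|\le\rho+2$. As $|Q^*|=|Z|-|T|-|P_1|-|F_0|$, this gives
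\begin{equation}\label{eq:g}
1\le g\le\rho+2+|F_0|+|T|-\sigma .
\end{equation}

Suppose $|F_0|\le1$. In each of (i)--(iii) we then have $|F_0|+|T|\le\sigma-3$. So $\rho\ge2$ by~\eqref{eq:g}, and $|Q^*|\ge2\sigma-(\sigma-3)-2\ge2$. Two vertices $w,w'\in Q^*$ and two red neighbours $b,b'\in B$ of $c$ give the red string $ywbcb'w'y$, contrary to~\eqref{eq:nostring}.

Hence $|F_0|\ge2$, and we are in situation~(iii). If $g\le2$, put two vertices of $F_0$ at $y$ in red, apply Claim~\ref{clm:clean} with $f-2$, and put $c$ at $x$. So $g\ge3$. If distinct $z,z'\in F_0$ have distinct blue neighbours $b,b'\in B$, use the blue string $ybzcz'b'y$, of cost $2$. In the remaining instance $g$ has dropped by three, so Claim~\ref{clm:clean} completes the cover.

Thus there is a vertex $b$ that is the only blue neighbour in $B$ of every vertex of $F_0$. Fix distinct $z,z'\in F_0$. Two red neighbours $b',b''\in B-b$ of $c$ would give the red string $yzb'cb''z'y$, contrary to~\eqref{eq:nostring}. So $\rho\le2$, and~\eqref{eq:g} gives $g\le|F_0|$.

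Take the $4$-cycle $bzcz'$, of cost $2$, as the blue walk. In the remaining instance $g$ has dropped by two. The other vertices of $F_0$ are red to $B-b$, so we may move $g-2\le|F_0|-2$ of them from $P^*$ to $Q^*$, which brings this parameter to $0$. Claim~\ref{clm:clean} now covers the rest by red strings. This final contradiction proves Lemma~\ref{lem:hub}. \qed

\section{Conclusion}

Theorem~\ref{thm:main} leaves two values of $n_1$ open for large graphs of even order. The second example in Section~\ref{sec:main} relies on $W$ being bipartite, and further classes supply new ways to correct the parity of the cost.

\begin{problem}
Which large complete multipartite graphs of even order, with at least four classes and $n_1\in\{n/2-3,n/2-2\}$, are Lehel?
\end{problem}

Our proof gives no reasonable value for $n_0$. Since Lemma~\ref{lem:hub} has no largeness assumption, one may hope for an elementary argument in the style of~\cite{BT}.

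\begin{problem}
Does Theorem~\ref{thm:main}(b) hold for every even $n$?
\end{problem}

\end{document}
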